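\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\title[K-semistability and log Fano type]{K-semistability and log Fano type: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14C20, 32Q20}
\keywords{K-stability, volume, log Fano type}

\begin{document}

\begin{abstract}
Xu proved that a K-semistable klt pair with big anticanonical class is of log Fano type. We deduce this theorem, including its quantitative form, from the definition of the volume, a count of monomials and Bertini's theorem.
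\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stability conditions for varieties whose anticanonical class is only big were introduced in \cite{DZ22} and \cite{DR22}, in connection with K\"ahler--Einstein metrics. Xu then showed that semistability forces such a variety to be of log Fano type. The purpose of this note is to give an elementary proof of his theorem.

\begin{thm}[{\cite[Theorem 1.1]{Xu23}}]\label{t-main}
Suppose that $(X,\Delta)$ is a projective klt pair, that $-K_X-\Delta$ is big, and that $\delta(X,\Delta)\ge1$. Then for some effective $\bQ$-divisor $\Gamma$, the pair $(X,\Delta+\Gamma)$ is klt and $-K_X-\Delta-\Gamma$ is ample. Consequently, the ring $\bigoplus_{m\in r\bN}H^0(X,-m(K_X+\Delta))$ is finitely generated whenever $r(K_X+\Delta)$ is Cartier.
\end{thm}

We prove directly the stronger form \cite[Theorem 3.4]{Xu23}, which allows $\delta(X,\Delta)$ to be somewhat smaller than $1$; see Theorem~\ref{t-precise}.

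Put $L=-K_X-\Delta$. The hypothesis concerns the asymptotic behavior of $|mL|$ along each divisor $E$ over $X$, and the difficulty is to find one $m$ that works for all $E$. In \cite{Xu23} this is done with basis type divisors and the convergence $\delta_m\to\delta$, which Blum and Jonsson \cite{BJ20} obtain from uniform estimates for concave functions on Okounkov bodies. A further perturbation of the basis type divisor is needed when $\delta\le 1$. Another available route is the characterization of potentially klt triples in \cite[Theorem 1.1]{CJK23}, whose proof rests on the theory of valuations computing asymptotic log canonical thresholds.

We need none of these results. Uniformity in $E$ comes from the inequality
\[
\vol\big((m+c)L-jE\big)\ \ge\ n!\,h^0(mL-jE),
\]
where $n=\dim X$ and $c$ depends only on $X$ and $L$. It is proved by multiplying $k$-th powers of sections by monomials with exponents less than $k$ (Lemma~\ref{l-count}). One integration (Lemma~\ref{l-S}) then shows that $(X,\Delta+\frac1mG)$ is klt for a suitable $m$ and a \emph{general} member $G\in|mL|$. The cases $\delta>1$ and $\delta\le1$ are treated together. As in \cite{Xu23}, finite generation is then a consequence of \cite{BCHM10}.

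For completeness we also include the companion statement below. Its proof is independent of Theorem~\ref{t-main}, and for it we follow Xu's argument.

\begin{thm}[{\cite[Theorem 1.2]{Xu23}}]\label{t-model}
Suppose that $(X,\Delta)$ is a projective klt pair, that $-K_X-\Delta$ is big, and that its section ring is finitely generated. Each of the properties K-semistable, K-stable and uniformly K-stable holds for $(X,\Delta)$ exactly when it holds for the anticanonical model $(Z,\Delta_Z)$. Consequently, if $(X,\Delta)$ is K-stable, then it is uniformly K-stable.
\end{thm}

\begin{rem}
Lemma~\ref{l-count} can be viewed as an effective form of Fujita's approximation theorem \cite{Fuj94}. Counting sections by their leading monomials is Okounkov's method, and it was combined with asymptotic results on semigroups to prove Fujita's theorem in \cite{LM09} and \cite{KK12}. We replace those results by division with remainder, imitating the monomial basis of a Frobenius pushforward. Other effective bounds for $h^0$ in terms of volumes are in \cite{YZ14}. The integral producing $\frac1{n+1}$ in Lemma~\ref{l-S} is the familiar one, used also in \cite[Lemma 2.6]{Xu23}; for the role of minimal vanishing orders in stability thresholds of big classes, see \cite{JRT25}. The last step, from a klt complement to a log Fano pair, is standard and is the same as in \cite[Lemma 3.1]{Xu23}.
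\end{rem}

\subsubsection*{Notation and conventions}
The ground field is algebraically closed of characteristic $0$. For singularities of pairs we refer to \cite{KM98}; boundaries are effective $\bQ$-divisors, and $A_{X,\Delta}(E)$ is the log discrepancy. A pair is \emph{of log Fano type} if there is a $\Gamma$ as in Theorem~\ref{t-main}.

Throughout, $(X,\Delta)$ is a normal projective pair of dimension $n\ge1$ such that $L:=-K_X-\Delta$ is big, and $r$ is a positive integer with $rL$ Cartier. A \emph{divisor over $X$} is a prime divisor $E$ on a projective resolution $\mu\colon Y\to X$, and we abbreviate $\mu^*L-sE$ to $L-sE$. Thus for $m\in r\bN$ and $j\in\bN$, the space $H^0(mL-jE)$ consists of the sections of $mL$ vanishing to order at least $j$ along $E$. If $|mL|\neq\emptyset$, then $\ord_E|mL|$ is the least order of vanishing along $E$ of a section of $mL$.

The volume of a $\bQ$-Cartier $\bQ$-divisor $P$ is $\vol(P)=\limsup_k n!\,h^0(kP)/k^n$, where $k$ runs through the multiples of any fixed $d>0$ with $dP$ Cartier. It is homogeneous of degree $n$, depends only on the $\bQ$-linear equivalence class, and does not decrease when an effective divisor is added; see \cite[Section 2.2.C]{Laz04}.

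\section{Volumes and $S$-invariants}

For a divisor $E$ over $X$, set
\[
S_{X,\Delta}(E)=\frac1{\vol(L)}\int_0^\infty\vol(L-sE)\,ds>0.
\]
The integrand is non-increasing, so in estimating the integral it is enough to consider rational $s$.

\begin{defn}
For a klt pair $(X,\Delta)$, put $\delta(X,\Delta)=\inf_E A_{X,\Delta}(E)/S_{X,\Delta}(E)$, the infimum being over all divisors over $X$. A pair is \emph{K-semistable}, \emph{K-stable} or \emph{uniformly K-stable} if it is klt and, respectively, $\delta(X,\Delta)\ge1$, $A_{X,\Delta}(E)>S_{X,\Delta}(E)$ for all $E$, or $\delta(X,\Delta)>1$.
\end{defn}

\begin{lem}\label{l-count}
There is a positive integer $c\in r\bN$ such that for all $m\in r\bN$, all $j\in\bN$ and all divisors $E$ over $X$,
\[
\vol\big((m+c)L-jE\big)\ge n!\,h^0(mL-jE).
\]
\end{lem}

\begin{proof}
Fix a smooth closed point $p\in X$ and a regular system of parameters $x_1,\dots,x_n$ at $p$. A multiple of $rL$ defines a birational map, so we can write $x_i=v_i/u_i$ with nonzero sections $u_i,v_i\in H^0(c_iL)$ and positive $c_i\in r\bN$. Put $c=\sum c_i$ and $u=\prod u_i$. For $k\ge1$ and $e\in\{0,\dots,k-1\}^n$, we have
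\[
u^kx^e=\prod_i u_i^{k-e_i}v_i^{e_i}\in H^0(kcL).
\]

Trivialize $rL$ near $p$. A nonzero section $f$ of a multiple of $rL$ then expands as a power series in $x_1,\dots,x_n$. Let $\nu(f)\in\bN^n$ be the lexicographically smallest exponent that occurs in it, so that $\nu(fg)=\nu(f)+\nu(g)$. By Gaussian elimination, $H^0(mL-jE)$ has a basis $f_1,\dots,f_h$ on which $\nu$ takes distinct values. Consider the $hk^n$ sections
\[
f_\ell^k\,u^kx^e\in H^0\big(k(m+c)L-kjE\big),\qquad 1\le \ell\le h,\quad e\in\{0,\dots,k-1\}^n.
\]
The value of $\nu$ on such a section is $k\nu(f_\ell)+k\nu(u)+e$. This value determines $e$, by reduction modulo $k$, and then it determines $\ell$. The sections are therefore linearly independent, and $h^0(k(m+c)L-kjE)\ge hk^n$. Now let $k\to\infty$.
\end{proof}

\begin{lem}\label{l-S}
Let $L\sim_\bQ A+N$, where $A$ is an ample and $N$ an effective $\bQ$-divisor, and let $t>0$ be a rational number such that $A+tL$ is ample. For every $\theta<1+\frac t{n+1}$, there is an $m\in r\bN$ with $m\ge2$ and $|mL|\ne\emptyset$ such that
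\[
S_{X,\Delta}(E)\ge\theta\cdot\frac{\ord_E|mL|}{m}\qquad\text{for all divisors $E$ over $X$.}
\]
\end{lem}

\begin{proof}
The divisor $L-\frac1{1+t}N\sim_\bQ\frac1{1+t}(A+tL)$ is ample. Fix a positive $d\in r\bN$ such that $dL-\frac d{1+t}N$ is Cartier and base-point-free, and let $m$ be a positive multiple of $d$. Given $E$, and with $c$ as in Lemma~\ref{l-count}, put
\[
j=\ord_E|mL|,\qquad b=\frac j{m+c},\qquad V_m=\frac{n!\,h^0(mL)}{(m+c)^n}.
\]
Since $H^0(mL-jE)=H^0(mL)$, Lemma~\ref{l-count} gives
\begin{equation}\label{e-first}
\vol(L-sE)\ge\vol(L-bE)\ge V_m\qquad\text{for }0\le s\le b.
\end{equation}
Since $mL-\frac m{1+t}N$ is base-point-free, we have $j\le\frac m{1+t}\ord_E(N)$, and hence $(1+t)b\le\ord_E(N)$. It follows that $L-(1+t)bE\sim_\bQ\mu^*A+(\mu^*N-(1+t)bE)$ is $\bQ$-linearly equivalent to an effective divisor. For rational $\lambda\in[0,1]$, the identity
\[
L-(1+\lambda t)bE=(1-\lambda)(L-bE)+\lambda\big(L-(1+t)bE\big)
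\]
therefore yields
\begin{equation}\label{e-second}
\vol\big(L-(1+\lambda t)bE\big)\ge(1-\lambda)^nV_m.
\end{equation}
By \eqref{e-first} and \eqref{e-second},
\[
\int_0^{(1+t)b}\vol(L-sE)\,ds\ \ge\ bV_m+tbV_m\int_0^1(1-\lambda)^n\,d\lambda=\Big(1+\frac t{n+1}\Big)bV_m.
\]
Thus
\[
S_{X,\Delta}(E)\ge\Big(1+\frac t{n+1}\Big)\cdot\frac{mV_m}{(m+c)\vol(L)}\cdot\frac jm.
\]
The middle factor does not depend on $E$. By the definition of $\vol(L)$, its upper limit along the multiples of $d$ is $1$, which proves the lemma.
\end{proof}

\section{Finite generation}

\subsection{Log Fano type}

The following constant is taken from \cite[Definition 3.2]{Xu23}.

\begin{defn}
Let $a(X,\Delta)$ be the supremum of the real numbers $t$ for which there is an ample $\bQ$-divisor $A$ with $A+tL$ ample and $L-A$ pseudoeffective.
\end{defn}

As $L$ is big and ampleness is an open condition, $a(X,\Delta)\in(0,+\infty]$. So Theorem~\ref{t-main} is a special case of the next statement, where the fraction is read as $0$ if $a(X,\Delta)=+\infty$.

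\begin{thm}[{\cite[Theorem 3.4]{Xu23}}]\label{t-precise}
If $(X,\Delta)$ is klt and
\[
\delta(X,\Delta)>\frac{n+1}{n+1+a(X,\Delta)},
\]
then $(X,\Delta)$ is of log Fano type. Moreover, $\bigoplus_{m\in\bN}H^0(X,mP)$ is finitely generated for every Cartier divisor $P$ on $X$.
\end{thm}

\begin{proof}
Write $\delta=\delta(X,\Delta)$. Choose a rational $t\in(0,a(X,\Delta))$ and a number $\theta$ with
\[
\frac1\delta<\theta<1+\frac t{n+1}.
\]
By the convexity of the ample cone, there is an ample $\bQ$-divisor $A$ with $A+tL$ ample and $L-A$ pseudoeffective. Multiplying $A$ by a rational number slightly less than $1$ keeps $A+tL$ ample and makes $L-A$ big. So we may assume $L\sim_\bQ A+N$ with $N\ge0$. Take $m$ as in Lemma~\ref{l-S}. Then
\begin{equation}\label{e-klt}
A_{X,\Delta}(E)>\frac{\ord_E|mL|}m\qquad\text{for all divisors $E$ over $X$.}
\end{equation}
Indeed, if the right side is zero, this is the klt condition, and otherwise it follows from $A_{X,\Delta}(E)\ge\delta S_{X,\Delta}(E)$ and $\delta\theta>1$.

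Let $\mu\colon Y\to X$ be a log resolution of $(X,\Delta)$ and $|mL|$. Write $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, and let $F$ be the fixed part of $\mu^*|mL|$. By \eqref{e-klt}, all coefficients of $\Delta_Y+\frac1mF$ are less than $1$. By Bertini's theorem, a general $G\in|mL|$ pulls back to $F+M$, where $M$ is smooth, shares no component with $\Delta_Y$ or $F$, and has simple normal crossings with them. Put $D=\frac1mG\sim_\bQ L$. Since $m\ge2$, the pair $(X,\Delta+D)$ is klt.

For a small rational $\varepsilon>0$, let $\Gamma=(1-\varepsilon)D+\varepsilon N$. Then $(X,\Delta+\Gamma)$ is klt, and $-K_X-\Delta-\Gamma\sim_\bQ\varepsilon A$ is ample. This proves the first assertion.

For the second we use \cite[Corollary 1.1.2]{BCHM10}: a projective klt pair with rational boundary has a finitely generated log canonical ring. We may assume $P\sim_\bQ P'\ge0$, as otherwise the ring of $P$ is the ground field. For a small rational $\varepsilon>0$, the pair $(X,\Delta+D+\varepsilon P')$ is klt, and $K_X+\Delta+D+\varepsilon P'\sim_\bQ\varepsilon P$. So the section ring of $P$ has a finitely generated Veronese subring. Being a domain, it is itself finitely generated.
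\end{proof}

\subsection{The anticanonical model}

Assume now that $(X,\Delta)$ is klt and that $R=\bigoplus_{m\in r\bN}H^0(mL)$ is finitely generated. The variety $Z=\Proj R$ is normal and birational to $X$. Let $\Delta_Z$ be the birational transform of $\Delta$, and put $L_Z=-K_Z-\Delta_Z$. Choose a Veronese subring of $R$ generated in its first degree, and resolve the corresponding linear system. This gives resolutions $\mu\colon Y\to X$ and $\pi\colon Y\to Z$, an ample $\bQ$-divisor $H$ on $Z$, and a $\bQ$-divisor $B\ge0$ on $Y$ with
\begin{equation}\label{e-model}
\mu^*|mL|=\pi^*|mH|+mB\qquad\text{for all sufficiently divisible }m.
\end{equation}

\begin{lem}\label{l-model}
The divisor $L_Z$ is $\bQ$-Cartier and ample, and every divisor $E$ over $X$ satisfies
\[
A_{X,\Delta}(E)-A_{Z,\Delta_Z}(E)=\ord_E(B)=S_{X,\Delta}(E)-S_{Z,\Delta_Z}(E).
\]
\end{lem}

\begin{proof}
Let $Q$ be a component of $B$ or a $\mu$-exceptional prime divisor. For large divisible $m$, we have $h^0(m\pi^*H+Q)\le h^0(mL)=h^0(mH)$ by \eqref{e-model}. So the globally generated sheaf $\pi_*\cO_Y(Q)\otimes\cO_Z(mH)$ equals its subsheaf $\cO_Z(mH)$, and $Q$ is $\pi$-exceptional. Hence $L_Z=\pi_*\mu^*L\sim_\bQ H$. The divisor $\mu^*L-\pi^*L_Z-B$ is $\pi$-exceptional and $\bQ$-linearly trivial, so it is zero. This gives the first equality.

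By \eqref{e-model}, $\vol(L-sE)=\vol(L_Z-\max\{s-\ord_E(B),0\}E)$ for $s\ge0$. Integrating gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-model}]
We omit the boundaries from the notation, and regard $A_X,S_X,A_Z,S_Z$ as functions of $E$. By Lemma~\ref{l-model},
\[
A_X-S_X=A_Z-S_Z.
\]
If this function is non-negative, then $A_Z\ge S_Z>0$, so $(Z,\Delta_Z)$ is klt. The assertions on K-semistability and K-stability follow.

If $\delta(X)>1$, then $A_Z-S_Z\ge(\delta(X)-1)S_X\ge(\delta(X)-1)S_Z$, so $\delta(Z)>1$. Conversely, suppose that $(Z,\Delta_Z)$ is klt and $\delta(Z)>1$. Its crepant pullback to $Y$ remains sub-klt after adding $\eta B$ for a small $\eta>0$. Thus $\eta\ord_E(B)\le A_Z(E)$ for all $E$, that is, $A_X\le(1+\eta^{-1})A_Z$. Therefore
\[
A_X-S_X\ge\big(1-\delta(Z)^{-1}\big)A_Z\ge\frac{1-\delta(Z)^{-1}}{1+\eta^{-1}}\,A_X,
\]
and $\delta(X)>1$.

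Finally, by \cite[Theorem 1.2]{LXZ22}, for an $n$-dimensional klt pair with ample anticanonical class and $\delta<\frac{n+1}n$, the infimum defining $\delta$ is attained by a divisor. So if $(Z,\Delta_Z)$ is K-stable, then $\delta(Z)>1$. This gives the last assertion.
\end{proof}

\end{document}
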